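\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\LARGE\bf On the $N$-wave hierarchy with arbitrary\\[6pt] constant boundary conditions.\\[6pt] Completeness of the squared solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the $N$-wave hierarchy related to any simple Lie algebra, for potentials that tend to constants $Q_\pm$ as $x\to\pm\infty$. We assume only that the two asymptotic operators are isospectral, so the spectral curve may have any genus. We construct the fundamental analytic solutions on the complement of a contour $\Sigma$. For generic $Q_\pm$ and rank at least two, this contour leaves the real axis. For an open dense set of potentials we describe the scattering data at the end points of $\Sigma$ and prove that the squared solutions are complete. Multiple eigenvalues, spectral singularities and resonant end points are allowed, and they contribute terms of finite rank. We then find the dispersion laws of the flows that preserve $Q_\pm$, and prove that each equation of the hierarchy is equivalent to a linear evolution of the scattering data.
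\end{abstract}

\section{Introduction}

Resonant interactions of wave packets govern frequency conversion in optics, parametric decay in plasmas and the exchange of energy between waves in fluids \cite{ZM,KRB}. Their integrable model is the $N$-wave system
\begin{equation}\label{eq:Nw}
iQ_t=i\,\ad_J^{-1}\ad_K Q_x+[Q,\ad_J^{-1}\ad_K Q],
\end{equation}
whose Lax operator is
\begin{equation}\label{eq:L}
L\chi\equiv i\chi_x+U(x,\lambda)\chi=0,\qquad U(x,\lambda)=Q(x)-\lambda J .
\end{equation}
Here $\fr g$ is a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\fr h$, roots $\Delta$ and Weyl group $W$. The root vectors $E_\alpha$ are normalised by $\langle E_\alpha,E_{-\alpha}\rangle=1$, where $\langle\cdot,\cdot\rangle$ is the Killing form. We write $\fr m$ for their span and $\pi_J$ for the projector onto $\fr m$ along $\fr h$. The potential $Q$ takes values in $\fr m$, while $J,K\in\fr h$ and $\alpha(J)>0$ for all $\alpha\in\Delta_+$. The simply connected group $G$ of $\fr g$ is taken in a faithful representation, and $\hat g=g^{-1}$.

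For decaying potentials the inverse scattering method is a generalised Fourier transform \cite{AKNS}. The exponentials are replaced by the ``squared solutions'' of $L$, and the theory rests on their completeness \cite{Kaup,GK,G86,GY}. We consider constant boundary conditions (CBC),
\begin{equation}\label{eq:cbc}
\lim_{x\to\pm\infty}U(x,\lambda)=U_\pm(\lambda)=Q_\pm-\lambda J,\qquad I(U_+(\lambda))=I(U_-(\lambda)),
\end{equation}
where $I$ runs over the invariant polynomials on $\fr g$. For $sl(n)$ and $sp(2r)$ the second condition says that $U_\pm$ have the same characteristic polynomial. Let $\mathcal M$ be the set of smooth potentials with limits $Q_\pm$ for which $Q_x$ is a Schwartz function. It is an affine space, and we give it the Schwartz topology. No reduction is imposed on $Q$.

Gerdjikov and Grahovski studied this problem for three waves in \cite{GG12} and for $sp(2r)$ in \cite{GG24}. They observed that for $sp(4)$ the spectral curve generically has genus three, and they chose anti-diagonal $Q_\pm$, for which it splits into rational curves. For these backgrounds they outlined the fundamental analytic solutions (FAS), derived Wronskian relations for $Q_x$ and found one family of dispersion laws. They left open the completeness of the squared solutions and the behaviour of the scattering data at the end points of the spectrum.

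Completeness relations with CBC have been published for equations of nonlinear Schr\"odinger type. The scalar case is due to Konotop and Vekslerchik \cite{KV}. Atanasov and Gerdjikov \cite{AG} treated the symmetric spaces C.I and D.III, assuming simple poles and no contribution from the end points. Recently Gerdjikov and Ivanov \cite{GI} obtained the completeness relation, and the expansions of $Q_x$ and $\delta Q$, for the spin-1 condensate related to $sp(4)$. In all these cases $Q_\pm^2$ is a scalar matrix and the spectral curve is that of a single square root.

Our aim is to prove the completeness relation for the $N$-wave operator \eqref{eq:L}, for every $\fr g$ and every pair $Q_\pm$ satisfying \eqref{eq:cbc}. This is Theorem~\ref{th:compl}. It holds on an open dense subset of $\mathcal M$, with no assumption on the multiplicity or the position of the eigenvalues. The end-point problem is solved in the same generality (Theorem~\ref{th:adm} and Section~\ref{ssec:wr}).

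Several ingredients come from earlier work. The contour $\Sigma$ is the stability spectrum of Degasperis, Lombardo and Sommacal \cite{DLS}, who showed that it may contain complex arcs and loops. Building FAS from exterior powers, or from fundamental representations, goes back to \cite{G86,BDT} and was used with CBC in \cite{PBT}. The resulting minors are Evans functions \cite{AGJ}. The contour integration of a Green function is the method of \cite{GK,G86}, and the idea of expanding $Q_x$ in place of $Q$ is taken from \cite{AG,GG24}. What lets us handle all backgrounds and all end points together is a formula for the FAS as a fixed polynomial in solutions of Volterra equations and in the reciprocals of the minors.

The paper is organised as follows. In Section 2 we describe $\Sigma$, construct the FAS and study them at the end points. Section 3 contains the Wronskian relations and the completeness relation. In Section 4 we derive the dispersion laws and the evolution of the scattering data. Two algebraic facts are proved in the Appendix.

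\section{Lax operators with arbitrary CBC}

\subsection{The spectral curve and the contour $\Sigma$}

The eigenvalues of $-U_\pm(\lambda)$ in any representation are the values of the weights at a point $z$ of the curve
\[
\mathcal C=\{(\lambda,z)\in\C\times\fr h:\ I(z)=I(-U_\pm(\lambda))\ \text{for all invariant } I\}.
\]
The fibre of $\mathcal C$ over each $\lambda$ is an orbit of $W$.

Consider first large $\lambda$. The map $(Y,H)\mapsto e^{\ad Y}H$ from $\fr m\times\fr h$ to $\fr g$ is locally invertible at $(0,J)$. Applying its inverse to $J-X/\lambda$, with $X$ in a bounded subset of $\fr m$, we get holomorphic functions $\gamma(X,\lambda)\in\exp\fr m$ and $\zeta(X,\lambda)\in\fr h$ such that
\begin{equation}\label{eq:gamma}
X-\lambda J=-\gamma\zeta\hat\gamma,\qquad \gamma=1+O(\lambda^{-1}),\qquad \zeta=\lambda J+O(\lambda^{-1}).
\end{equation}
Their derivatives in $X$ are $O(\lambda^{-1})$. By \eqref{eq:cbc}, $\zeta(Q_+,\lambda)=\zeta(Q_-,\lambda)$. We denote this function by $\zeta_0(\lambda)$. The branches of $\mathcal C$ at infinity are its $W$-translates.

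Next put
\[
P(\lambda,k)=\prod_{\alpha\in\Delta}(k-\alpha(z))=k^{-r}\det(k+\ad U_\pm(\lambda)).
\]
This polynomial is monic in $k$, and its leading coefficient in $\lambda$ is a non-zero constant. We call all zeros of $P(\lambda,0)$ \emph{branch points}, and we define
\begin{equation}\label{eq:Sigma}
\Sigma=\{\lambda\in\C:\ P(\lambda,k)=0\ \text{for some real } k\}.
\end{equation}
It is a closed semi-algebraic curve containing the branch points. Hence it consists of finitely many points and analytic arcs, given locally by Puiseux series, and its complement has finitely many components \cite{BCR}. We call these components \emph{chambers}. The unbounded arcs are the curves $\im\alpha(\zeta_0)=0$, which approach the real axis.

For $\lambda\notin\Sigma$ the fibre of $\mathcal C$ contains exactly one point $z=\cJ(\lambda)$ with
\begin{equation}\label{eq:dom}
\im\alpha(\cJ(\lambda))>0\quad\text{for all }\alpha\in\Delta_+ .
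\end{equation}
The function $\cJ$ is holomorphic in each chamber. Let $\Gamma$ be the contour obtained by taking each arc of $\Sigma$ twice, once for each bank, oriented so that the adjacent chamber lies to the left. On $\Gamma$ all functions are understood as boundary values. We put
\[
\Delta_+(\lambda)=\{\alpha\in\Delta_+:\ \im\alpha(\cJ(\lambda))=0\},
\]
which is empty in the chambers.

The contour $\Sigma$ divides a small disc around any point $p$ into finitely many \emph{sectors}. In each of them $\cJ$ is a convergent power series in a local parameter $\kappa=(\lambda-p)^{1/n}$. Closures of sectors are taken in the $\kappa$-plane. If $p\notin\Sigma$, the only sector is the disc itself.

\subsection{Backgrounds related to $sp(2r)$ and generic backgrounds}\label{ssec:ex}

Let $\fr g=sp(2r)$ and $J=\diag(a_1,\dots,a_r,-a_r,\dots,-a_1)$. The backgrounds of \cite{GG24} are anti-diagonal, so that $U_\pm$ is a sum of $r$ blocks $U_\pm^{(j)}$ of size two, with eigenvalues
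\begin{equation}\label{eq:zj}
\pm z_j(\lambda),\qquad z_j=\sqrt{a_j^2\lambda^2-\rho_j^2},\qquad \rho_j>0 .
\end{equation}
At the other extreme, we call a background \emph{generic} if all zeros of $P(\lambda,0)$ are simple. For every $\fr g$ and $J$ such backgrounds form a dense Zariski open subset of $\fr m$ (Lemma~\ref{lem:gen} in the Appendix).

\begin{proposition}\label{pr:real}
{\rm (a)} For the backgrounds \eqref{eq:zj}, $\Sigma\subset\R$ if and only if $\rho_1/a_1\ge\dots\ge\rho_r/a_r$.

{\rm (b)} If $r\ge2$ and the background is generic, then $\Sigma\not\subset\R$.
\end{proposition}

\begin{proof}
(a) The set $\Sigma$ is symmetric under conjugation. In the upper half-plane we may take $\im z_j>0$, so only the zeros of $h=\im(z_j-z_l)$, $j<l$, matter. The function $h$ is harmonic, and $h-(a_j-a_l)\im\lambda\to0$ at infinity. On the real axis
\[
h=\sqrt{(\rho_j^2-a_j^2\lambda^2)_+}-\sqrt{(\rho_l^2-a_l^2\lambda^2)_+}.
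\]
If $\rho_j/a_j\ge\rho_l/a_l$, these boundary values are non-negative, and $h>0$ by the maximum principle. Otherwise they are negative on an interval, so $h$ changes sign in the half-plane.

(b) Suppose $\Sigma\subset\R$. Then $\cJ$ is holomorphic for $\im\lambda>0$, and equals $\zeta_0$ there for large $|\lambda|$. For large real $k$ the solution of $\alpha(\zeta_0(\lambda))=k$ lies on $\Sigma$, so it is real. Hence every $\alpha(\zeta_0)$ has real Laurent coefficients. Let $p$ be the smallest branch point. On $(-\infty,p)$ the functions $\alpha(\cJ(\lambda+i0))$, $\alpha\in\Delta_+$, are analytic, real and non-zero, and therefore negative.

Since $\partial_\lambda P(p,0)\neq0$, the curve $P=0$ near $(p,0)$ has the form $\lambda-p=ck^{2l}(1+o(1))$. Here $2l$ is the number of roots that vanish at $\cJ(p)$. All $2l$ small solutions $k$ are real for $\lambda<p$, so $l=1$ and $c<0$. Thus exactly one positive root $\beta$ vanishes at $\cJ(p)$. It is simple, because all positive roots are non-positive at $\cJ(p)$. For $\lambda$ slightly larger than $p$, the number $\beta(\cJ)$ is not real.

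Continuation around $p$ can only reflect $\cJ$ in $\beta$. So the component of $\cJ$ orthogonal to $\beta$ is holomorphic at $p$ and remains real. Hence $\im\cJ(\lambda+i0)$ is a non-zero multiple of the coroot of $\beta$. On this coroot, $\beta$ and an adjacent simple root take values of opposite signs. This contradicts \eqref{eq:dom}.
\end{proof}

Thus the two half-planes, which suffice for decaying potentials, must in general be replaced by the chambers.

\subsection{Jost solutions and FAS of $L$}

Let $\mathcal V_j$, $j=1,\dots,r$, be the fundamental representations, with highest weights $\omega_j$ and highest weight vectors $v_j$. Let $v_j^*\in\mathcal V_j^*$ be the lowest weight vectors with $(v_j^*,v_j)=1$.

Fix a chamber. By \eqref{eq:dom}, $\omega_j(\cJ)$ is a simple eigenvalue of $-U_-$ in $\mathcal V_j$. Apply $\prod_{\mu\ne\omega_j}(U_-+\mu(\cJ))$, where $\mu$ runs over the other weights, to a suitable constant vector. Dividing by a polynomial in $\lambda$ removes the finitely many zeros in the chamber. We obtain an eigenvector $\nu_j^-(\lambda)$ which is rational in $(\lambda,\cJ)$, and is holomorphic and non-zero in the chamber. In the same way we choose an eigenvector $\nu_j^+\in\mathcal V_j^*$ of $-U_+$ with eigenvalue $-\omega_j(\cJ)$. There are then unique $u_\pm(\lambda)\in G$ with
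\begin{equation}\label{eq:u}
U_\pm=-u_\pm\cJ\hat u_\pm,\qquad u_-v_j=\nu_j^-,\qquad u_+v_j^*=\nu_j^+ .
\end{equation}
Let $E_0$ be the finite set formed by the branch points, the singular points of $\Sigma$, and the zeros and poles of $\nu_j^\pm$ on $\Gamma$.

We shall sometimes rescale the vectors $\nu_j^\pm$. In a sector we multiply them by powers of $\kappa$, so that they become holomorphic and non-zero at $\kappa=0$. We call this the \emph{local normalisation}. For large $\lambda$ we have $\zeta_0=w\cJ\hat w$, where $w\in G$ represents an element of $W$ and is locally constant off $\Sigma$. There we may take $u_\pm=\gamma(Q_\pm,\lambda)w$, and we call this the \emph{normalisation at infinity}.

We define the Jost vectors $\varphi_j\in\mathcal V_j$ and $\psi_j\in\mathcal V_j^*$ by
\begin{equation}\label{eq:jost}
\begin{aligned}
\partial_x\varphi_j&=i(U+\omega_j(\cJ))\varphi_j,&\qquad \varphi_j&\to\nu_j^-\quad (x\to-\infty),\\
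\partial_x\psi_j&=i(U-\omega_j(\cJ))\psi_j,&\qquad \psi_j&\to\nu_j^+\quad (x\to+\infty),
\end{aligned}
\end{equation}
where the convergence is faster than any power of $x$. The \emph{minors}
\[
m_j(\lambda)=(\psi_j(x,\lambda),\varphi_j(x,\lambda))
\]
do not depend on $x$.

\begin{lemma}\label{lem:jost}
The Jost vectors exist and are unique. In a small closed sector at $p$, with the local normalisation, they have properties {\rm (i)} and {\rm (ii)} below.

{\rm (i)} At each point $\kappa_0$ they have a Taylor expansion of any order $N$, with remainder $O(|\kappa-\kappa_0|^N(1+|x|)^{c_N})$. The coefficients are polynomially bounded in $x$ and depend continuously on $(\kappa_0,Q)$. In particular, $\varphi_j$ and $\psi_j$ are holomorphic in the chambers.

{\rm (ii)} If $p$ is not a branch point, they are bounded uniformly in $x$ and $\kappa$.

{\rm (iii)} With the normalisation at infinity, $\varphi_j=wv_j+O(\lambda^{-1})$ and $\psi_j=wv_j^*+O(\lambda^{-1})$, uniformly in $x$ and locally uniformly in $Q$. Hence $m_j=1+O(\lambda^{-1})$.
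\end{lemma}

\begin{proof}
We treat $\varphi_j$; for $\psi_j$ one reverses the direction of $x$. Put $A=i(U+\omega_j(\cJ))$, and let $A_\pm$ be its limits. Their eigenvalues $i(\omega_j-\mu)(\cJ)$ have non-positive real parts in the closed sector. Unitary reduction to triangular form gives
\[
\|e^{sA_\pm}\|\le C(1+s)^d,\qquad s\ge0,\qquad d=\dim\mathcal V_j-1 .
\]
If $p$ is not a branch point, $U_\pm$ can be diagonalised holomorphically near $p$, and we may take $d=0$.

Let $\Phi_j(x,y)$ be the transition matrix of $\varphi_x=A\varphi$. On the two half-lines we compare it with $e^{(x-y)A_\pm}$ by Duhamel's formula. Since $(1+|x|)^d|Q-Q_\pm|$ is integrable there, Gronwall's inequality gives
\begin{equation}\label{eq:prop}
\|\Phi_j(x,y)\|\le C(1+|x|)^d(1+|y|)^d,\qquad y\le x .
\end{equation}
Let $\mathcal X$ be the space of continuous functions that decay faster than any power at $-\infty$ and grow at most polynomially at $+\infty$. By \eqref{eq:prop}, for $F\in\mathcal X$ the function
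\[
(\mathcal KF)(x)=\int_{-\infty}^x\Phi_j(x,y)F(y)\,dy
\]
is the unique solution in $\mathcal X$ of $\eta_x=A\eta+F$. The operator $\mathcal K$ loses a fixed number of powers of $x$, uniformly in the sector. Since $A_-\nu_j^-=0$, the Jost vector is
\[
\varphi_j=\nu_j^-+i\mathcal K[(Q-Q_-)\nu_j^-].
\]
For $d=0$ this is bounded on $x\le0$, and $\varphi_j(x)=\Phi_j(x,0)\varphi_j(0)$ is bounded on $x\ge0$. This proves (ii).

For two coefficients $A$ and $A'$, uniqueness gives
\begin{equation}\label{eq:res}
\mathcal K'=\mathcal K+\mathcal K'(A'-A)\mathcal K .
\end{equation}
So $\mathcal K$ is continuous in $(\kappa,Q)$. If only $\kappa$ is changed, then $A'-A$ is independent of $x$ and holomorphic in $\kappa$. Iterating \eqref{eq:res} $N$ times gives the Taylor formula. Its coefficients are built from finitely many factors $\mathcal K$, so they are continuous too. This proves (i).

For (iii) put $\varphi_j=\gamma(Q(x),\lambda)w\tilde\varphi$. Then
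\[
\tilde\varphi_x=i(\omega_j(\cJ)-\cJ+B)\tilde\varphi,\qquad
B=\hat w\big(\zeta_0-\zeta(Q(x),\lambda)+i\hat\gamma\gamma_x\big)w ,
\]
and $\tilde\varphi\to v_j$ as $x\to-\infty$. By \eqref{eq:gamma}, $\|B\|_{L^1(\R)}=O(\lambda^{-1})$. The kernel $e^{is(\omega_j(\cJ)-\cJ)}$, $s\ge0$, of the corresponding Volterra equation is bounded by one. Hence $\tilde\varphi=v_j+O(\lambda^{-1})$.
\end{proof}

We now assemble the Jost vectors into a fundamental solution. Let $\Phi(x,y,\lambda)\in G$ be the solution of \eqref{eq:L} with $\Phi(y,y,\lambda)=1$. It is entire in $\lambda$.

\begin{theorem}\label{th:fas}
Let $Q\in\mathcal M$. Let $\lambda\notin E_0$ lie in a chamber or on $\Gamma$, and let all $m_j(\lambda)\neq0$. There is a unique $\xi(x,\lambda)\in G$ with
\begin{equation}\label{eq:xi}
\xi v_j=\varphi_j,\qquad \xi v_j^*=\psi_j/m_j,\qquad j=1,\dots,r .
\end{equation}
The matrix elements of $\xi$ and $\hat\xi$ are fixed polynomials in the components of $\varphi_j$ and $\psi_j/m_j$. In particular, they are bounded in $x$ and meromorphic in each chamber. The function $\chi=\xi e^{-i\cJ x}$ solves $L\chi=0$, and
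\begin{equation}\label{eq:as}
\begin{aligned}
\xi&=u_-e^{-i\cJ x}\,S\,e^{i\cJ x}+o(1),&\quad x&\to-\infty,\\
\xi&=u_+e^{-i\cJ x}\,TD\,e^{i\cJ x}+o(1),&\quad x&\to+\infty .
\end{aligned}
\end{equation}
Here $D\in\exp\fr h$ is given by $Dv_j=m_jv_j$, and for some coefficients $s_\alpha(\lambda)$, $t_\alpha(\lambda)$
\[
S=\exp\sum_{\alpha\in\Delta_+(\lambda)}s_\alpha E_\alpha,\qquad
T=\exp\sum_{\alpha\in\Delta_+(\lambda)}t_\alpha E_{-\alpha}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:emb} in the Appendix, $\iota(g)=(gv_j,gv_j^*)_{j=1}^r$ is a closed embedding of $G$. Suppose first that $Q=Q_\pm$ for large $\pm x$. Let $g_\pm(x)\in G$ be the solutions of \eqref{eq:L} equal to $u_\pm e^{-i\cJ x}$ near $\pm\infty$. Then $\varphi_j=g_-e^{i\cJ x}v_j$ and $\psi_j=g_+e^{i\cJ x}v_j^*$. By the same lemma, $(\varphi_j,\psi_j/m_j)_j\in\iota(G)$. Such potentials are dense in $\mathcal M$, and $\iota(G)$ is closed. By Lemma~\ref{lem:jost}(i), the inclusion therefore holds for every $Q$.

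This defines $\xi$, and regular functions on $G$ are polynomials in $\iota(\xi)$. The vectors $\chi v_j$ and $\chi v_j^*$ solve \eqref{eq:L}. Hence $\iota(\chi(x))=\iota(\Phi(x,0)\chi(0))$, and $L\chi=0$.

The bounded function $\eta=\hat u_-\xi$ satisfies $\eta_x=-i[\cJ,\eta]+\varrho$, with $\varrho$ integrable at $-\infty$. In a weight basis this is a set of scalar equations $y_x=-iky+\varrho$. A bounded solution of such an equation tends to zero if $\im k\ne0$, and equals $(c+o(1))e^{-ikx}$ if $k$ is real. Hence $e^{ix\re\cJ}\eta\,e^{-ix\re\cJ}$ has a limit $S\in G$, which commutes with $\im\cJ$. By \eqref{eq:jost}, $Sv_j=v_j$ for all $j$. These two facts give the stated form of $S$. At $+\infty$ the corresponding limit maps $v_j^*$ to $v_j^*/m_j$, so it has the form $TD$.
\end{proof}

We call $\chi$ the FAS of $L$. Rescaling $\nu_j^\pm$ only multiplies $\chi$ on the right by an element of $\exp\fr h$. With the normalisation at infinity, Lemma~\ref{lem:jost}(iii) gives
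\begin{equation}\label{eq:xiinf}
\xi=w+O(\lambda^{-1})\quad\text{uniformly in } x .
\end{equation}

\subsection{Behaviour at the end points}

By Lemma~\ref{lem:jost}, each minor has an asymptotic series in $\kappa$ in every sector at every point of $\Sigma$. We call $Q$ \emph{admissible} if none of these series is identically zero. Zeros of any finite order are thus permitted, in the chambers, on the arcs and at the end points.

\begin{theorem}\label{th:adm}
{\rm (a)} The admissible potentials form an open dense subset of $\mathcal M$. It contains every $Q$ that equals $Q_\pm$ for large $\pm x$.

{\rm (b)} If $Q$ is admissible, the minors have finitely many zeros. In each closed sector at any point $p$, the functions $\xi$ and $\hat\xi$ have asymptotic Laurent expansions in $\kappa$ with finitely many negative powers. The coefficients and the remainders are polynomially bounded in $x$. With the local normalisation, negative powers occur only if some $m_j$ vanishes at $\kappa=0$.
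\end{theorem}

\begin{proof}
(b) A non-zero series gives $|m_j|\ge c|\kappa|^l$ near $p$ in the closed sector. So $m_j$ does not vanish identically in any chamber, and its zeros do not accumulate at $\Sigma$. By Lemma~\ref{lem:jost}(iii) there are no large zeros, so their number is finite. Moreover, $1/m_j$ has a Laurent expansion. The rest follows from Lemma~\ref{lem:jost}(i) and the polynomial formula for $\xi$.

(a) Let $Q$ be admissible. There are $R>0$ and a neighbourhood of $Q$ in which the minors have no zeros for $|\lambda|\ge R$. In each sector at a point of $\Sigma$, some Taylor coefficient of $m_j$ is non-zero at $\kappa_0=0$. By Lemma~\ref{lem:jost}(i), it stays non-zero for nearby $\kappa_0$ and nearby potentials. Since $\Sigma\cap\{|\lambda|\le R\}$ is compact, the admissible set is open.

Now let $Q=Q_\pm$ for $\pm x\ge X$. Then
\[
m_j=e^{2iX\omega_j(\cJ)}\big(\nu_j^+,\Phi(X,-X,\lambda)\nu_j^-\big).
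\]
This function continues meromorphically to the normalisation of a component of $\mathcal C$. If one of its series vanished, it would vanish on the whole component.

The component has a branch $z=\hat w\zeta_0w$ at infinity, for some $w$. On this branch $\nu_j^-$ and $\nu_j^+$ are non-zero multiples of $\gamma(Q_-,\lambda)wv_j$ and $\gamma(Q_+,\lambda)wv_j^*$. Since $Q$ takes values in $\fr m$, the Riemann--Lebesgue lemma applied to the Neumann series gives $\Phi(X,-X,\lambda)=e^{-2i\lambda JX}+o(1)$ for real $\lambda\to\infty$. As $|(wv_j^*,e^{-2i\lambda JX}wv_j)|=1$, the continuation of $m_j$ is non-zero for large real $\lambda$. Hence $Q$ is admissible. Such potentials are dense in $\mathcal M$.
\end{proof}

For admissible $Q$ we denote by $E$ the finite set formed by $E_0$ and the zeros of the minors.

\begin{remark}\rm
Part (a) holds, with the same proof, within any reduction that confines $Q(x)$ to a real subspace of $\fr m$. This includes the Hermitian reductions.

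If $Q-Q_\pm$ decays exponentially, the Volterra equations on the half-lines converge in a full neighbourhood of $\kappa=0$, so the series of $m_j$ converge to $m_j$. Then $Q$ is admissible unless a minor vanishes identically in a bounded chamber. In particular, every such $Q$ is admissible when $\Sigma\subset\R$.
\end{remark}

\section{Wronskian relations and the completeness relation}

In this section $Q$ is admissible. The squared solutions are
\begin{equation}\label{eq:e}
e_\alpha(x,\lambda)=\chi E_\alpha\hat\chi=e^{-i\alpha(\cJ)x}\,\xi E_\alpha\hat\xi .
\end{equation}
They are annihilated by the operator
\[
\mathcal D_\lambda Y=iY_x+[U,Y].
\]
For $\lambda\in\Gamma\setminus E$ and $\alpha\in\Delta_+(\lambda)$, the functions $e_{\pm\alpha}$ are bounded on the whole line. For a Schwartz function $F$ we can therefore define the generalised Fourier coefficients
\begin{equation}\label{eq:c}
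c_\alpha[F](\lambda)=\int_{-\infty}^\infty\langle e_{-\alpha}(y,\lambda),F(y)\rangle\,dy .
\end{equation}

\subsection{Wronskian relations for $Q_x$ and $\delta Q$}\label{ssec:wr}

Invariance of the Killing form gives $i\partial_x\langle e_{-\alpha},Y\rangle=\langle e_{-\alpha},\mathcal D_\lambda Y\rangle$. Hence
\begin{equation}\label{eq:wr}
c_\alpha[\mathcal D_\lambda Y]=i\langle e_{-\alpha},Y\rangle\Big|_{x=-\infty}^{\infty}.
\end{equation}
Take $Y=U$, so that $\mathcal D_\lambda Y=iQ_x$, and use \eqref{eq:as}. The limit at $+\infty$ is zero, because $\Ad(TD)E_{-\alpha}$ is a combination of negative root vectors. We obtain
\begin{equation}\label{eq:wrQx}
c_\alpha[Q_x]=\tau_\alpha(\lambda),\qquad\text{where}\quad
\hat S\cJ S=\cJ+\sum_{\alpha\in\Delta_+(\lambda)}\tau_\alpha E_\alpha .
\end{equation}

Next let $Q$ depend on a parameter in a $C^1$ manner, with $\cJ$ fixed. On the half-lines $\pm x\ge0$, the vectors $\hat u_\pm\varphi_j$ and $\hat u_\pm\psi_j$ solve Volterra equations with fixed bounded kernels and with the integrable potentials $\hat u_\pm(Q-Q_\pm)u_\pm$. So $\xi$ is $C^1$ in the parameter, uniformly in $x$, and \eqref{eq:as} may be differentiated. For fixed $Q_\pm$ we take $Y=\delta\xi\,\hat\xi$. Then $\mathcal D_\lambda Y=-\delta Q$, and \eqref{eq:wr} gives
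\begin{equation}\label{eq:wrdQ}
c_\alpha[\delta Q]=i\langle\hat S\,\delta S,E_{-\alpha}\rangle .
\end{equation}

Formulas \eqref{eq:wrQx} and \eqref{eq:wrdQ} extend the relations of \cite{GG24} to all backgrounds. The first of them also settles the end-point behaviour of the scattering data. Inserting the expansion of Theorem~\ref{th:adm}(b) into $c_\alpha[Q_x]$ shows that $\tau_\alpha$ has an asymptotic Laurent expansion in $\kappa$ along each bank that ends at $p$. With the local normalisation, $\tau_\alpha$ has a finite limit whenever no minor vanishes at $p$. Solving \eqref{eq:wrQx} for $S$, height by height, requires only division by the numbers $\alpha(\cJ)$. So $S$ has a Laurent expansion as well.

\subsection{The Green function}

Define operators on $\fr g$ by
\begin{equation}\label{eq:G}
\begin{aligned}
\Pi(x,y,\lambda)&=\sum_{\alpha\in\Delta_+}e_\alpha(x,\lambda)\,\langle e_{-\alpha}(y,\lambda),\,\cdot\,\rangle,\\
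\cG(x,y,\lambda)&=i\,\Pi(x,y,\lambda)-i\,\theta(x-y)\Ad\Phi(x,y,\lambda),
\end{aligned}
\end{equation}
where $\theta$ is the step function. They do not depend on the normalisation of $\nu_j^\pm$. Let $\cG_\lambda$ be the integral operator with kernel $\cG$. By \eqref{eq:e},
\begin{equation}\label{eq:Gfac}
\cG(x,y,\lambda)=\Ad\xi(x,\lambda)\;\mathcal E(x-y,\lambda)\;\Ad\hat\xi(y,\lambda).
\end{equation}
Here $\mathcal E(s,\lambda)$ multiplies $E_\alpha$ by $i\theta(-s)e^{-i\alpha(\cJ)s}$ for positive $\alpha$, and by $-i\theta(s)e^{-i\alpha(\cJ)s}$ for negative $\alpha$. It multiplies $\fr h$ by $-i\theta(s)$. By \eqref{eq:dom}, all these factors are bounded by one.

Thus, for Schwartz $F$, the function $(\cG_\lambda F)(x)$ is holomorphic in the chambers outside $E$ and continuous up to $\Gamma\setminus E$. Integration by parts gives
\begin{equation}\label{eq:inv}
\cG_\lambda\mathcal D_\lambda Y=Y
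\end{equation}
for Schwartz $Y$. In a chamber, $\Pi(x,y,\lambda)$ decays exponentially as $y\to+\infty$. There \eqref{eq:inv} holds for every bounded $Y$ such that $Y(-\infty)=0$ and $\mathcal D_\lambda Y$ is integrable.

\begin{lemma}\label{lem:G}
Let $F:\R\to\fr m$ be a Schwartz function.

{\rm (i)} The function $\cG_\lambda F-i\sum_{\alpha\in\Delta_+(\lambda)}c_\alpha[F]\,e_\alpha$ takes the same value on the two banks of any arc of $\Sigma\setminus E$.

{\rm (ii)} As $|\lambda|\to\infty$, uniformly in $x$ and in all chambers,
\[
\pi_J\cG_\lambda F=-\lambda^{-1}\ad_J^{-1}F+O(\lambda^{-2}).
\]
With the normalisation at infinity, $c_\alpha[F]=O(\lambda^{-2})$.

{\rm (iii)} In each sector at $p\in E$, for each $x$,
\[
(\cG_\lambda F)(x)=\sum_{l=1}^{l_0}\kappa^{-l}(B_lF)(x)+O(1).
\]
The kernel of each $B_l$ is a finite sum of terms $a(x)\langle b(y),\cdot\rangle$, with $a$ and $b$ polynomially bounded. All $B_l$ vanish if no locally normalised minor vanishes at $p$.
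\end{lemma}

\begin{proof}
(i) The functions $\xi$ and $\hat\xi$ are bounded. By \eqref{eq:e}, the solutions of $\mathcal D_\lambda Y=0$ that tend to zero at $-\infty$ are therefore spanned by the $e_\alpha$ with $\im\alpha(\cJ)>0$. The solutions that are bounded at $+\infty$ are spanned by the other $e_\alpha$ and by $\chi\fr h\hat\chi$. These two spaces are complementary, and their definition does not refer to a bank.

Now remove from $\Pi$ the terms with $\alpha\in\Delta_+(\lambda)$. The remaining operator extends a vector at $y$ to a solution, projects this solution onto the first space along the second, and evaluates the result at $x$. So it is the same on both banks. So is $\Phi$, which is entire.

(ii) Put $Y=\ad_J^{-1}F$ and $F_1=iY_x+[Q,Y]$. Then $\mathcal D_\lambda Y=F_1-\lambda F$. By \eqref{eq:inv} and \eqref{eq:wr},
\begin{equation}\label{eq:iter}
\lambda\,\cG_\lambda F=-Y+\cG_\lambda F_1,\qquad \lambda\,c_\alpha[F]=c_\alpha[F_1].
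\end{equation}
By \eqref{eq:xiinf}, the kernel $\cG$ is uniformly bounded for large $\lambda$. So \eqref{eq:iter} shows that $\cG_\lambda F$ and $c_\alpha[F]$ are $O(\lambda^{-1})$ for every $\fr m$-valued Schwartz function. This applies in particular to $\pi_JF_1$.

The remaining part $F_1^{\rm d}$ of $F_1$ takes values in $\fr h$. Both $\Ad w$ and $\mathcal E$ preserve $\fr h$. Hence \eqref{eq:xiinf} and \eqref{eq:Gfac} show that $\pi_J\cG_\lambda F_1^{\rm d}$ and $c_\alpha[F_1^{\rm d}]$ are $O(\lambda^{-1})$ too. Substituting these bounds in \eqref{eq:iter} gives (ii).

(iii) The exponentials in $\mathcal E$ are bounded in the closed sector. They therefore have Taylor expansions in $\kappa$ with remainders polynomially bounded in $x-y$. By Theorem~\ref{th:adm}(b) and \eqref{eq:Gfac}, the kernel $\cG$ has a Laurent expansion whose coefficients and remainder are polynomially bounded in $x$ and $y$. It can be integrated against $F$. If no locally normalised minor vanishes at $p$, it has no negative powers.

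Since $\Phi$ is entire, the coefficients of the negative powers are those of
\[
i\,\Pi(x,y,\lambda)=i\Ad\Phi(x,0,\lambda)\;\Pi(0,0,\lambda)\;\Ad\Phi(0,y,\lambda).
\]
Each of them is a finite sum of terms $a(x)\langle b(y),\cdot\rangle$. We may take both families $a$ and $b$ linearly independent. The polynomial bound for the sum then passes to each $a$ and each $b$.
\end{proof}

\subsection{Completeness of the squared solutions}

We use Hadamard's finite part, denoted by f.p. For an expression that depends on a small radius $\epsilon$, it is obtained by discarding finitely many negative, possibly fractional, powers of $\epsilon$ and letting $\epsilon\to0$. For an integral over $\Gamma$, the discs $|\lambda-p|<\epsilon$, $p\in E$, are removed first. We define
\begin{equation}\label{eq:Pp}
\mathcal P_pF=-\frac1{2\pi i}\;{\rm f.p.}\oint_{|\lambda-p|=\epsilon}\pi_J\cG_\lambda F\,d\lambda .
\end{equation}

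\begin{theorem}\label{th:compl}
Let $\fr g$ be any simple Lie algebra, let $Q_\pm$ satisfy \eqref{eq:cbc}, and let $Q\in\mathcal M$ be admissible. For every Schwartz function $F:\R\to\fr m$ and every $x$,
\begin{equation}\label{eq:compl}
\ad_J^{-1}F(x)=\frac1{2\pi}\;{\rm f.p.}\!\int_\Gamma d\lambda\sum_{\alpha\in\Delta_+(\lambda)}c_\alpha[F](\lambda)\,\pi_Je_\alpha(x,\lambda)
+\sum_{p\in E}(\mathcal P_pF)(x).
\end{equation}
The integral converges absolutely at infinity, and each $\mathcal P_p$ has finite rank. If no locally normalised minor vanishes at $p$, then $\mathcal P_p=0$ and the integral converges absolutely at $p$.
\end{theorem}

\begin{proof}
Intersect each chamber with the disc $|\lambda|<R$, and remove the discs $|\lambda-p|\le\epsilon$, $p\in E$. Apply Cauchy's theorem to $\pi_J\cG_\lambda F$ in each of the resulting domains, and add the results. With all circles oriented anticlockwise,
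\[
\Big(\oint_{|\lambda|=R}-\sum_{p\in E}\oint_{|\lambda-p|=\epsilon}+\int_{\Gamma_{R,\epsilon}}\Big)\pi_J\cG_\lambda F\,d\lambda=0,
\]
where $\Gamma_{R,\epsilon}$ is the remaining part of $\Gamma$.

By Lemma~\ref{lem:G}(ii), the first integral tends to $-2\pi i\ad_J^{-1}F$ as $R\to\infty$. The two banks of an arc have opposite orientations. By Lemma~\ref{lem:G}(i), the integrand on $\Gamma_{R,\epsilon}$ may therefore be replaced by $i\sum_{\alpha\in\Delta_+(\lambda)}c_\alpha[F]\,\pi_Je_\alpha$, which is $O(\lambda^{-2})$. Letting $R\to\infty$, we obtain
\begin{equation}\label{eq:eps}
\ad_J^{-1}F=\frac1{2\pi}\int_{\Gamma_{\infty,\epsilon}}d\lambda\sum_{\alpha\in\Delta_+(\lambda)}c_\alpha[F]\,\pi_Je_\alpha
-\frac1{2\pi i}\sum_{p\in E}\oint_{|\lambda-p|=\epsilon}\pi_J\cG_\lambda F\,d\lambda .
\end{equation}

By Lemma~\ref{lem:G}(iii), the part of a small circle that lies in one sector contributes
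\[
\sum_{l=1}^{l_0}\pi_JB_lF\int\kappa^{-l}\,d\lambda+O(\epsilon).
\]
The arguments of the ends of this circular arc are Puiseux series in $\epsilon$. So each scalar integral here is a Puiseux series in $\epsilon$ with finitely many negative powers. Hence the finite part \eqref{eq:Pp} exists. It is a linear combination of the operators $\pi_JB_l$ from the sectors at $p$, and it has finite rank.

The left-hand side of \eqref{eq:eps} does not depend on $\epsilon$. So the integral over $\Gamma$ has a finite part too, and \eqref{eq:compl} follows. If no locally normalised minor vanishes at $p$, then all $B_l$ are zero, and the integrand is bounded near $p$ by Theorem~\ref{th:adm}(b).
\end{proof}

Thus $F$ is determined by its coefficients $c_\alpha[F]$ and by finitely many further linear functionals. At an eigenvalue $p\notin\Sigma$ of any multiplicity, the kernel of $\mathcal P_p$ is $-i\,{\rm Res}_{\lambda=p}\,\pi_J\Pi(x,y,\lambda)$. Combining \eqref{eq:compl} with \eqref{eq:wrQx} gives the expansion
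\begin{equation}\label{eq:expQx}
\ad_J^{-1}Q_x=\frac1{2\pi}\;{\rm f.p.}\!\int_\Gamma d\lambda\sum_{\alpha\in\Delta_+(\lambda)}\tau_\alpha\,\pi_Je_\alpha+\sum_{p\in E}\mathcal P_pQ_x .
\end{equation}
The expansion of $\ad_J^{-1}\delta Q$ is obtained in the same way from \eqref{eq:wrdQ}.

\begin{remark}\rm
Consider the four-wave backgrounds \eqref{eq:zj} with $r=2$ and $\rho_1/a_1>\rho_2/a_2$. Then $\Sigma$ is the part $|\lambda|\ge\rho_2/a_2$ of the real axis. All four positive roots enter \eqref{eq:compl} for $|\lambda|>\rho_1/a_1$. Only the long simple root enters for $\rho_2/a_2<|\lambda|<\rho_1/a_1$. This is the completeness relation asked for in \cite{GG24}. If $\rho_1/a_1<\rho_2/a_2$, the complex arcs of Proposition~\ref{pr:real}(a) must be included in the integral.
\end{remark}

\begin{remark}\rm
The transform diagonalises the recursion operator. With $Y=\ad_J^{-1}F$, put
\[
\Lambda F=iY_x+\pi_J[Q,Y]+[Q,h],\qquad h=i\int_{-\infty}^x(1-\pi_J)[Q,Y]\,dy .
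\]
Then $\mathcal D_\lambda(Y+h)=\Lambda F-\lambda F$. If $h(+\infty)=0$, then $\Lambda F$ is a Schwartz function, and \eqref{eq:wr} gives $c_\alpha[\Lambda F]=\lambda\,c_\alpha[F]$.
\end{remark}

\section{The $N$-wave hierarchy}

We recall the construction of the hierarchy \cite{DS}. There is a unique formal series $\gamma[Q]=\exp\sum_{k\ge1}Y_k\lambda^{-k}$, with $\fr m$-valued differential polynomials $Y_k$ in $Q$, that gauges $L$ to an operator with $\fr h$-valued potential. For constant $Q$ it is the series of the function $\gamma(Q,\lambda)$ in \eqref{eq:gamma}. Each $\fr h$-valued polynomial $K(\lambda)$ defines an operator $M=i\partial_t+V$ by
\[
V=-\big(\gamma[Q]\,K(\lambda)\,\hat\gamma[Q]\big)_+,
\]
where $(\cdot)_+$ is the polynomial part in $\lambda$. The function $\mathcal D_\lambda V$ is $\fr m$-valued and independent of $\lambda$. The condition $[L,M]=0$ is the evolution equation
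\begin{equation}\label{eq:nlee}
iQ_t=\mathcal D_\lambda V .
\end{equation}
For $K(\lambda)=\lambda K$ this is \eqref{eq:Nw}. As $x\to\pm\infty$ it becomes
\begin{equation}\label{eq:top}
i\partial_tU_\pm=[U_\pm,V_\pm],\qquad V_\pm=\lim_{x\to\pm\infty}V .
\end{equation}
These are the equations of Manakov's top and its higher flows \cite{Man,AvM}. They preserve $\mathcal C$ and $\Sigma$, but they need not preserve $Q_\pm$.

\subsection{Dispersion laws}

Let $I_1,\dots,I_r$ be basic invariant polynomials, of degrees $d_1+1\le\dots\le d_r+1$. Here $d_1=1$, $d_k>1$ for $k>1$, and $\sum_kd_k=|\Delta_+|$. We use Kostant's theorem \cite{Kos}: if the centraliser of $X\in\fr g$ has dimension $r$, then the gradients $\nabla I_k(X)$ form a basis of it.

\begin{theorem}\label{th:disp}
{\rm (a)} Suppose the flow \eqref{eq:nlee} leaves $Q_\pm$ fixed. Then $V_\pm=-u_\pm f\hat u_\pm$, with the same dispersion law $f(\lambda)\in\fr h$ at both ends. It is the value at $z=\cJ(\lambda)$ of the unique $W$-equivariant function on $\mathcal C$ that is holomorphic off the branch points, is bounded near them, and equals $K(\lambda)+O(\lambda^{-1})$ on the branch $z=\zeta_0$.

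{\rm (b)} For a generic background, the flows that leave $Q_\pm$ fixed correspond bijectively to the dispersion laws
\begin{equation}\label{eq:disp}
f(\lambda)=\sum_{k=1}^rp_k(\lambda)\,\nabla I_k(\cJ(\lambda)),
\end{equation}
with arbitrary polynomials $p_k$. They form a subspace of codimension $|\Delta_+|$ in the space of all polynomials $K(\lambda)$.
\end{theorem}

\begin{proof}
(a) By \eqref{eq:top}, $V_\pm$ commutes with $U_\pm$. Off the branch points define $f_\pm(\lambda,z)=-\hat uV_\pm u\in\fr h$, where $u$ is any element with $U_\pm=-uz\hat u$. These functions are well defined, holomorphic and $W$-equivariant. They are locally bounded, since the eigenvalues of $V_\pm$ are. On the branch $z=\zeta_0$ both equal $K(\lambda)+O(\lambda^{-1})$.

The difference of two functions with these properties extends holomorphically to the compact Riemann surfaces that normalise the components of $\mathcal C$. By equivariance it vanishes at every point at infinity. So it is zero.

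(b) Given polynomials $p_k$, put $K=\big(\sum_kp_k\nabla I_k(\zeta_0)\big)_+$. By \eqref{eq:gamma},
\[
\gamma K\hat\gamma=\sum_kp_k\nabla I_k(-U_\pm)+O(\lambda^{-1}).
\]
So $V_\pm=-\sum_kp_k\nabla I_k(-U_\pm)$. This commutes with $U_\pm$ and gives \eqref{eq:disp}.

For the converse, we claim that $U_\pm(p)$ has an $r$-dimensional centraliser for every $p$. Adjoint orbits have even dimension, so otherwise $\ad U_\pm(p)$ would have a kernel of dimension at least $r+2$. Then $k^rP(\lambda,k)$ would vanish to order at least $r+2$ at $(p,0)$, and $p$ would be a multiple zero of $P(\lambda,0)$. This proves the claim.

By Kostant's theorem, a polynomial $V_-$ that commutes with $U_-$ equals $-\sum_kp_k\nabla I_k(-U_-)$, where the $p_k$ are rational and have no poles. So they are polynomials, and $f$ has the form \eqref{eq:disp}.

Finally, the $\nabla I_k(J)$ form a basis of $\fr h$, so $\deg K=\max_k(\deg p_k+d_k)$. Among the $r(n+1)$ independent flows of degree at most $n$, with $n$ large, exactly $\sum_k(n+1-d_k)$ therefore fix $Q_\pm$. The codimension is $\sum_kd_k=|\Delta_+|$.
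\end{proof}

The laws $\lambda^{N-1}\cJ(\lambda)$ found in \cite{GG24} are the terms with $k=1$ in \eqref{eq:disp}. On a generic background, the only flows with $\deg K\le1$ that fix $Q_\pm$ are the translations $K(\lambda)=c\lambda J$. So every non-trivial $N$-wave equation \eqref{eq:Nw} moves generic boundary values.

The reducible backgrounds \eqref{eq:zj} admit more stationary flows. For them any $V_\pm=\sum_jp_j(\lambda)U_\pm^{(j)}$ commutes with $U_\pm$. The corresponding dispersion law has eigenvalues $\pm p_j(\lambda)z_j(\lambda)$. Equation \eqref{eq:Nw} with $K=\diag(b_1,\dots,b_r,-b_r,\dots,-b_1)$ is the case $p_j=b_j/a_j$.

\subsection{Evolution of the scattering data}

Consider a family $Q(x,t)$ such that $Q_x$ is $C^1$ in $t$ with values in the Schwartz space. Let its limits satisfy \eqref{eq:cbc} and the necessary condition \eqref{eq:top}. We normalise $u_\pm$ so that
\begin{equation}\label{eq:ut}
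i\partial_tu_\pm+V_\pm u_\pm+u_\pm f=0 .
\end{equation}
If $Q_\pm$ are stationary, we keep $u_\pm$ fixed and let $f$ be the dispersion law of Theorem~\ref{th:disp}. Otherwise we put $f=0$ and use \eqref{eq:ut} to transport $u_\pm$ from $t=0$. This multiplies $u_\pm$ on the left by an entire $G$-valued function of $\lambda$, and it preserves the first relation in \eqref{eq:u}. The vectors $\nu_j^\pm$ remain meromorphic in every local parameter, so the results of Section~3 apply.

\begin{theorem}\label{th:evol}
Let $Q(\cdot,t)$ be admissible. Equation \eqref{eq:nlee} holds at time $t$ if and only if
\begin{equation}\label{eq:lin}
iS_t=[f,S]\quad\text{on }\Gamma\setminus E
\end{equation}
and, for each $x$, the function $(i\chi_t+\chi f)\hat\chi$ is bounded near every point of $E$. Along a solution that is admissible at one time, the minors are conserved, so it is admissible at all times.
\end{theorem}

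\begin{proof}
By \eqref{eq:top}, $F=iQ_t-\mathcal D_\lambda V$ is an $\fr m$-valued Schwartz function. Put
\[
Z=(i\chi_t+\chi f)\hat\chi+V=i\xi_t\hat\xi+\xi f\hat\xi+V .
\]
This function is bounded in $x$, and $\mathcal D_\lambda Z=-F$. In a chamber $S=1$, so \eqref{eq:as} and \eqref{eq:ut} give $Z(-\infty)=0$. By \eqref{eq:inv},
\begin{equation}\label{eq:Z}
Z=-\cG_\lambda F .
\end{equation}

On $\Gamma\setminus E$, the same two relations give
\[
\hat\xi Z\xi=e^{-i\cJ x}\,\hat S(iS_t-[f,S])\,e^{i\cJ x}+o(1),\qquad x\to-\infty .
\]
At $+\infty$ the same formula holds with $TD$ in place of $S$. That limit has no component along positive roots. Hence \eqref{eq:wr} yields
\[
c_\alpha[F]=i\big\langle\hat S(iS_t-[f,S]),E_{-\alpha}\big\rangle .
\]
The element $\hat S(iS_t-[f,S])$ lies in the span of the $E_\alpha$ with $\alpha\in\Delta_+(\lambda)$. So \eqref{eq:lin} is equivalent to the vanishing of all $c_\alpha[F]$.

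If $F=0$, then \eqref{eq:lin} holds, and $Z=0$ by \eqref{eq:Z}. Hence $(i\chi_t+\chi f)\hat\chi=-V$ is bounded near $E$. Conversely, the two conditions give $c_\alpha[F]=0$ and, by \eqref{eq:Z} and \eqref{eq:Pp}, $\mathcal P_pF=0$. Theorem~\ref{th:compl} then gives $F=0$.

Finally, let $Q$ be a solution, and let $\lambda$ be a point of a chamber at which no minor vanishes. Then $Z=0$, and its limit at $+\infty$ gives $D_t=0$. So the minors are constant in $t$ at this point. At the time when $Q$ is admissible such points are dense, and the minors are continuous in $\lambda$. Hence they are conserved everywhere.
\end{proof}

By \eqref{eq:wrQx}, equation \eqref{eq:lin} is the same as the set of scalar equations
\[
i\,\partial_t\tau_\alpha=\alpha(f(\lambda))\,\tau_\alpha,\qquad\alpha\in\Delta_+(\lambda).
\]
By \eqref{eq:Z} and Lemma~\ref{lem:G}(iii), the boundedness requirement consists of finitely many conditions. They describe the evolution of the discrete data. For example, suppose that near an eigenvalue $p$ we have $\chi=\tilde\chi\exp\big(bE_\alpha/(\lambda-p)\big)$, with $\tilde\chi$ holomorphic and $b\ne0$. Then the conditions at $p$ are $p_t=0$ and $ib_t=\alpha(f(p))\,b$.

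\section{Conclusions}

We have shown that the inverse scattering method for the $N$-wave hierarchy with CBC is a generalised Fourier transform, for every simple Lie algebra and every isospectral pair of backgrounds. The transform lives on the contour $\Sigma$, and its multiplicity on each arc is set by the roots in $\Delta_+(\lambda)$. Eigenvalues, spectral singularities and end points contribute only terms of finite rank. The transform linearises all flows of the hierarchy, including those that move the boundary values.

The completeness relation is proved for an open dense set of potentials. We make no claim about potentials whose minors have zeros of infinite order. We have also not characterised the range of the scattering map, nor constructed the dark solitons. The FAS of Theorem~\ref{th:fas} provide a starting point for both problems.

\appendix
\section{Two algebraic facts}

\begin{lemma}\label{lem:emb}
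The map $\iota(g)=(gv_j,gv_j^*)_{j=1}^r$ is a closed embedding of the algebraic variety $G$ into $\bigoplus_j(\mathcal V_j\oplus\mathcal V_j^*)$. If $g_\pm\in G$ and all $m_j=(g_+v_j^*,g_-v_j)$ are non-zero, then $(g_-v_j,\,g_+v_j^*/m_j)_j\in\iota(G)$.
\end{lemma}

\begin{proof}
The common stabiliser of the $v_j$ is the upper unipotent subgroup $N^+$, and that of the $v_j^*$ is $N^-$. Their intersection is trivial, so $\iota$ is an isomorphism onto an orbit.

Choose mutually dual Hermitian norms, invariant under the compact form of $G$, with $\|v_j\|=\|v_j^*\|=1$. Then
\[
\|gv_j\|^2+\|gv_j^*\|^2\ge2|(gv_j^*,gv_j)|=2,
\]
with equality at $g=1$. By the Kempf--Ness theorem \cite{KN}, an orbit on which such a norm attains its minimum is closed.

The numbers $m_j$ are the principal minors of $\hat g_+g_-$. So there is a Gauss decomposition $\hat g_+g_-=n_-Dn_+$, with $n_\pm\in N^\pm$ and $Dv_j=m_jv_j$. The element $g=g_-\hat n_+=g_+n_-D$ has the required image under $\iota$.
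\end{proof}

\begin{lemma}\label{lem:gen}
For every $\fr g$ and $J$, the set of $Q_\pm\in\fr m$ for which $P(\lambda,0)$ has only simple zeros is non-empty and Zariski open.
\end{lemma}

\begin{proof}
The set is defined by the non-vanishing of a discriminant, so one example suffices. Let $e$ be the sum of the simple root vectors. By \cite{Kos}, there are $X_k\in\fr m$ of heights $-d_k$ such that the $I_k$ are coordinates on the affine space of elements $Q_c=e+\sum_kc_kX_k$. Give $\lambda$ weight one and $c_k$ weight $d_k+1$. The map
\[
(\lambda,c)\mapsto\big(\lambda,I_1(Q_c-\lambda J),\dots,I_r(Q_c-\lambda J)\big)
\]
is weighted homogeneous and has an invertible differential at the origin. So it is a polynomial automorphism of $\C^{r+1}$.

A $W$-invariant polynomial that is divisible by a root $\alpha$ is divisible by $\alpha^2$. Hence $\prod_{\alpha\in\Delta}\alpha$ is square-free as a polynomial in $I_1,\dots,I_r$. It follows that $P(\lambda,0)$ is square-free as a polynomial in $(\lambda,c)$. Its zeros in $\lambda$ are therefore simple for generic $c$.
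\end{proof}

\end{document}
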